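\documentclass[preprint,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint,hyperref,times}

\newcommand{\tang}{\boldsymbol{\tau}}
\newcommand{\sang}{\boldsymbol{\sigma}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}^1}
\newcommand{\F}{\mathbf{F}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\dd}{\vartheta}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dist}{\mathrm{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{frontmatter}
\title{Global Dynamics of Embedded Curves by Averaging the Tangent Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of von Brecht and Blair on global well-posedness for the constrained gradient flow of a self-repelling elastic curve. Their nonlocal force, the primitive of a principal value integral, turns out to be an absolutely convergent superposition of moving averages. In this form it is Lipschitz, and it gains a fraction of a derivative. One contraction, one bootstrap and the energy identity then give the theorem, under a weaker degeneracy hypothesis on the kernel.
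\end{abstract}
\end{frontmatter}

\section{Introduction}

Models of elastic filaments that cannot pass through themselves pair the bending energy with a repulsive interaction. For a closed, unit speed curve $\gamma$ with tangent field $\tang=\gamma'$ they lead to energies such as
\begin{equation}\label{eq:intro}
\frac12\int_{\T}|\tang_x|^2\,\rd x+\frac14\int_{\T\times\T}K\big(|\gamma(x)-\gamma(y)|^2,\dd^2(x-y)\big)\,\rd x\,\rd y,
\end{equation}
where $\dd$ measures distance along the curve. Von Brecht and Blair \cite{vBB} let $\tang$ descend \eqref{eq:intro} in $L^2$ while the curve stays closed and keeps unit speed. Their main result \cite[Theorem 4.13]{vBB} says that this flow is globally well-posed for embedded data $\tang_0\in H^1$, that it regularizes instantly, and that it preserves the knot type with uniform bounds.

Most of the work in their proof comes from the force, which is the primitive of a singular integral. They estimate this integral, its differences and its derivative in turn, for two classes of kernels, by means of a fractional Laplacian and maximal functions. These estimates apply to unit speed curves, so local existence takes two nested fixed-point arguments. A bootstrap of Fourier decay with a logarithmic loss, a continuation argument by compactness and the Borsuk--Ulam theorem finish the proof. We know of no other proof of the theorem.

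Our observation is that the primitive can be computed. If $M_z$ averages a function over an interval of length $z$, and $V_z$ is the variance of $\tang$ on that interval, then up to an additive constant the force equals
\begin{equation}\label{eq:introforce}
\int_0^\pi z^{-2p}\,M_z\big[\psi'(V_z)\,M_z\tang\big]\,\rd z .
\end{equation}
Here the exponent $p$ and the scalar function $\psi$ encode the kernel. This formula removes three difficulties. The integral converges absolutely for both classes of kernels, so no singular integrals occur. It makes sense off the constraint set, so a single contraction suffices. Finally, the outer average is smoothing, so the $H^3$ regularity of solutions needs no estimate for derivatives of the singular integral. We set up notation in the second section and bound the sublevel sets of the energy in the third. The fourth section derives \eqref{eq:introforce} and ends with the result, theorem \ref{thm:global}. We use no result of \cite{vBB}. The proof there treats the interaction energy as finite and bounded below without listing this as a hypothesis; we state the assumption, in a weaker form, and discuss it in the third section.

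Several of our tools come from earlier work. Blatt \cite{B12} and Blatt and Reiter \cite{BR13} express the chord-arc defect through the mean square oscillation of the tangent. Blatt, Reiter and Schikorra \cite{BRS} regard the O'Hara energies \cite{OH} as functionals of the tangent field, and Kawakami and Nagasawa \cite{KN} give absolutely integrable formulas for their variations. The logarithmic divergence that prevents self-contact goes back to \cite{OH,FHW} and also drives \cite[Lemma 3.1]{vBB}. We take from \cite{vBB} the form of the multipliers and the fact that $|\tang|^2$ solves the heat equation. Truncation, exponentially weighted norms and parabolic bootstrapping are textbook devices; see \cite{Henry} for the semigroup method. Our contribution is the use of \eqref{eq:introforce} and its smoothing property to reduce the theorem to these devices. For second-order flows of planar curves without repulsion see \cite{Wen,LLS}, and for other gradient flows of bending energy plus a knot energy see \cite{LS10,FSSM}.

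\section{Preliminary Material}

Let $\T=\R/2\pi\Z$, let $\dd(x-y)$ be the distance between $x,y\in\T$, and write $\fint$ for a mean value. We put $\hat u_k=\fint_{\T}u\,\re^{-ikx}\,\rd x$ and $\|u\|^2_{H^s}=2\pi\sum_k(1+k^2)^s|\hat u_k|^2$, so that $\|u\|_{L^2}^2=\int_{\T}|u|^2$. We use the following standard facts on $\T$. The embeddings $L^1\subset H^{-2/3}$ and $H^{1/4}\subset L^4$ hold. For $s>1/2$ the space $H^s\subset C^0$ is an algebra, and multiplication maps $H^1\times H^{-1}$ boundedly into $H^{-1}$. By interpolation, a path that is continuous in one Sobolev space and locally bounded in $H^s$ is continuous in $H^{r}$ for each $r<s$. Lastly, the heat semigroup $S(t)$ multiplies $\hat u_k$ by $\re^{-k^2t}$, so it does not increase any $H^s$ norm and
\begin{equation}\label{eq:heat}
\|S(t)u\|_{H^{s+r}}\le C_r\,(1+t^{-r/2})\,\|u\|_{H^s}\qquad(r\ge0).
\end{equation}

A field $\tang\in H^1(\T;\R^3)$ of mean zero has a mean zero primitive $\gamma_{\tang}$, which is a closed curve. Let $\M$ be the set of such fields that have unit speed, $|\tang|\equiv1$, and finite distortion
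$$
\delta_\infty(\gamma_{\tang}):=\sup_{x\ne y}\frac{\dd(x-y)}{|\gamma_{\tang}(x)-\gamma_{\tang}(y)|}.
$$
These are the tangent fields of bi-Lipschitz, unit speed embeddings of class $H^2$.

For $0<z\le\pi$ and $I=[x-z/2,x+z/2]$ we define the moving average and the moving variance
$$
M_zu(x):=\fint_Iu,\qquad V_z[\tang](x):=M_z|\tang|^2(x)-|M_z\tang(x)|^2=\frac12\fint_I\fint_I|\tang(a)-\tang(b)|^2\,\rd a\,\rd b .
$$
The operator $M_z$ is symmetric on $L^2$ and has norm one on $L^\infty$ and on $H^1$. Its Fourier multiplier $\sin(kz/2)/(kz/2)$ has modulus at most $\min\{1,2/|kz|\}\le|2/kz|^{\theta}$ for $0\le\theta\le1$. Hence
\begin{equation}\label{eq:gain}
\|M_zu\|_{H^{1+\theta}}\le Cz^{-\theta}\|u\|_{H^1}.
\end{equation}
For $a,b\in I$ Cauchy--Schwarz gives $|\tang(a)-\tang(b)|^2\le z\int_I|\tang_x|^2$, and so
\begin{equation}\label{eq:var}
0\le V_z\le z\,\|\tang_x\|^2_{L^2},\qquad \int_{\T}V_z\,\rd x\le z^2\|\tang_x\|_{L^2}^2 .
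\end{equation}
If $\tang$ has mean zero and unit speed, then averages describe the chords of $\gamma=\gamma_{\tang}$:
\begin{equation}\label{eq:chord}
\gamma(x+\tfrac z2)-\gamma(x-\tfrac z2)=z\,M_z\tang(x),\qquad |M_z\tang|^2=1-V_z,\qquad \delta_\infty^{-2}(\gamma)=\inf_{x,z}\,(1-V_z).
\end{equation}

All of our estimates take place on the following sets, whose elements need not satisfy either constraint. For $R\ge1$ let
$$
\U_R:=\Big\{\tang\in H^1:\ \|\tang\|_{H^1}\le R,\quad|\tang|\ge\tfrac1R,\quad V_z\le1-\tfrac1R\ \text{ for all }z,\quad A_{\tang}\ge\tfrac1R\,\mathrm{Id}\Big\},\qquad
A_{\tang}:=\mathrm{Id}-\fint_{\T}\frac{\tang\otimes\tang}{|\tang|^2}\,\rd x .
$$
We write $C_R$ for constants that depend only on $R$ and the kernel. Directly from the definition of $V_z$, for $\tang,\sang\in\U_R$ and all $z$,
\begin{equation}\label{eq:varlip}
\|V_z[\tang]\|_{H^1}\le C_R,\qquad\|V_z[\tang]-V_z[\sang]\|_{L^\infty}\le C_R\|\tang-\sang\|_{L^\infty}.
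\end{equation}
We also need a folklore fact about knot types; see \cite{BGRM} for much more general results.

\begin{lemma}\label{lem:isotopy}
If $\tang,\sang\in\M$ and $\sqrt3\,\delta_\infty(\gamma_{\tang})\|\tang-\sang\|_{L^\infty}<1$, then $\gamma_{\tang}$ and $\gamma_{\sang}$ are ambient isotopic.
\end{lemma}
\begin{proof} See the appendix. \end{proof}

\section{Energetics of Averaged Tangents}

We make two structural assumptions on the kernel $K(u,v)$.
\begin{enumerate}
\item[(K1)] There are $p\ge0$ and $h\in C^2([1,\infty))$ with $K(v/\alpha,v)=h(\alpha)v^{-p}$ for $\alpha\ge1$ and $v>0$. Moreover $h'\ge\lambda_h>0$ on $[2,\infty)$.
\item[(K2)] For some real $m\ge0$ with $m>2p-1$, the function $g(\alpha):=-\alpha^2h'(\alpha)$ obeys $|g|+|g'|\le C(\alpha-1)^m$ near $\alpha=1$.
\end{enumerate}
The kernels of \cite[Theorem 4.13]{vBB} satisfy (K1) and fall into two classes. The $0$-degenerate ones have $g\in C^1$ and $p<1/2$, which is (K2) with $m=0$. The $m$-degenerate ones have $g\in C^{m+1}$ and $g(1)=\dots=g^{(m)}(1)=0$ for an integer $m\ge0$ with $m>2(2p-1)$, which implies (K2) with the same $m$.

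For $0\le s<1$ set $\alpha=1/(1-s)$ and $\psi(s):=h(\alpha)-h(1)$. Then $\psi'(s)=-g(\alpha)$ and $K_u(v/\alpha,v)=-\psi'(s)v^{-p-1}$. By (K1) the function $\psi$ is bounded below, and since $\psi(0)=0$ we have
\begin{equation}\label{eq:psilower}
\psi(s)\ge-Cs,\qquad \psi(s)\ge\frac{\lambda_h}{1-s}-C\qquad\text{on }[0,1).
\end{equation}
By (K2) we have $|\psi|+|\psi'|+|\psi''|\le C_Rs^m$ on $[0,1-1/R]$. In view of \eqref{eq:var}, this gives
\begin{equation}\label{eq:psi}
|\psi(s)|+|\psi'(s)|+|\psi''(s)|\le C_R\,z^m\quad\text{whenever }0\le s\le V_z[\tang](x)\text{ for some }\tang\in\U_R,\ x\in\T.
\end{equation}
The condition $m>2p-1$ says precisely that $z^{m-2p}$ is integrable at the origin. We define
\begin{equation}\label{eq:energy}
E(\tang):=\frac12\|\tang_x\|^2_{L^2}+E_K(\tang),\qquad E_K(\tang):=\frac12\int_0^\pi\!\!\int_{\T}z^{-2p}\,\psi(V_z)\,\rd x\,\rd z .
\end{equation}
This is finite on $\M$, and it is Lipschitz on each $\U_R$ by \eqref{eq:varlip} and \eqref{eq:psi}. By \eqref{eq:chord}, on $\M$ it equals \eqref{eq:intro} with $h-h(1)$ in place of $h$. The subtraction does not affect the flow. It shifts the energy by a constant if $p<1/2$, while for $p\ge1/2$ the energy \eqref{eq:intro} is finite only if $h(1)=0$.

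Our last assumption is a lower bound.
\begin{enumerate}
\item[(K3)] There is a constant $C$ with $E_K(\tang)\ge-\frac14\|\tang_x\|^2_{L^2}-C$ for all $\tang\in\M$.
\end{enumerate}
No such bound is printed among the hypotheses in \cite{vBB}, but a stronger one is used there. The proof of their Lemma 3.1 takes $K$ to be non-negative, and its conclusion, on which their a-priori bounds rest, forces the interaction energy to be at least $-1$. The next lemma shows that (K3) holds for every non-negative kernel of finite energy, and for every $0$-degenerate kernel regardless of sign.

\begin{lemma}\label{lem:lower}
Assume {\rm(K1)} and {\rm(K2)}. If $h\ge h(1)$ or $p<3/2$, then {\rm(K3)} holds.
\end{lemma}
\begin{proof} See the appendix. \end{proof}

\noindent A lower bound does have to be assumed. Take $p>3/2$ and $h<h(1)$ on a long interval $(1,\alpha_0]$. A square with corners rounded at radius $r$ then has $\psi(V_z)\le0$ everywhere, and $\psi(V_z)\le-c$ on a set of pairs $(x,z)$ of area comparable to $r^2$ with $z\le r$. Thus $E\le Cr^{-1}-cr^{2-2p}\to-\infty$ as $r\to0$. For such kernels the a-priori inequalities of \cite{vBB} are false, and we make no claim about them.

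From now on we assume (K1)--(K3). The energy then controls all four quantities in the definition of $\U_R$.

\begin{lemma}\label{lem:sublevel}
For each $E_0\in\R$ there is an $R$ such that $\{\tang\in\M:E(\tang)\le E_0\}\subset\U_R$.
\end{lemma}
\begin{proof} See the appendix. \end{proof}

\section{Dynamics of Tangent Fields}

The flow introduced in \cite{vBB} reads
\begin{equation}\label{eq:flow}
\tang_t=\tang_{xx}+G(\tang),\qquad G(\tang):=\F_{\tang}+\lambda_{\tang}+\mu_{\tang}\tang .
\end{equation}
For $\tang\in\M$ and $\gamma=\gamma_{\tang}$, the force $\F_{\tang}$ is the mean zero primitive of
\begin{equation}\label{eq:pv}
f_\gamma(x):=\lim_{\epsilon\downarrow0}\int_{\dd(x-y)\ge\epsilon}K_u\big(|\gamma(x)-\gamma(y)|^2,\dd^2(x-y)\big)\big(\gamma(x)-\gamma(y)\big)\,\rd y ,
\end{equation}
and the Lagrange multipliers are
$$
\lambda_{\tang}:=A_{\tang}^{-1}\fint_{\T}\frac{\langle\F_{\tang},\tang\rangle-|\tang_x|^2}{|\tang|^2}\,\tang\,\rd x,\qquad
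\mu_{\tang}:=\frac{|\tang_x|^2-\langle\F_{\tang}+\lambda_{\tang},\tang\rangle}{|\tang|^2}.
$$
These definitions give $\fint\mu_{\tang}\tang=-A_{\tang}\lambda_{\tang}-(\mathrm{Id}-A_{\tang})\lambda_{\tang}=-\lambda_{\tang}$. Using only that $\F_{\tang}$ has mean zero, we therefore get
\begin{equation}\label{eq:identities}
\fint_{\T}G(\tang)\,\rd x=0,\qquad\langle G(\tang),\tang\rangle=|\tang_x|^2 .
\end{equation}

\subsection{The Averaged Force and Existence}

Fix $0<\theta\le1/2$ so small that $m-2p-\theta>-1$. For $\tang\in\U_R$ define
$$
\w_z:=\psi'(V_z)\,M_z\tang,\qquad\Phi(\tang):=\int_0^\pi z^{-2p}\,M_z\w_z\,\rd z .
$$

\begin{lemma}\label{lem:force}
For $\tang,\sang\in\U_R$ we have
$$
\|\Phi(\tang)\|_{H^{1+\theta}}\le C_R,\qquad\|\Phi(\tang)-\Phi(\sang)\|_{L^\infty}\le C_R\|\tang-\sang\|_{L^\infty}.
$$
If also $\tang\in\M$, then the limit \eqref{eq:pv} exists in $L^2$ and $\F_{\tang}=\Phi(\tang)-\fint\Phi(\tang)$.
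\end{lemma}
\begin{proof}
The chain rule and the mean value theorem, together with \eqref{eq:varlip} and \eqref{eq:psi}, give
$$
\|\w_z\|_{H^1}\le C_Rz^m,\qquad\|\w_z[\tang]-\w_z[\sang]\|_{L^\infty}\le C_Rz^m\|\tang-\sang\|_{L^\infty}.
$$
By \eqref{eq:gain} the integrand of $\Phi$ has $H^{1+\theta}$ norm at most $C_Rz^{m-2p-\theta}$. Integration in $z$ yields both estimates.

Now let $\tang\in\M$. By \eqref{eq:chord}, the integrand of \eqref{eq:pv} at $y=x\pm z$ equals $\pm z^{-2p-1}\w_z(x\pm z/2)$. The integral over $\dd(x-y)\ge\epsilon$ is therefore
$$
\int_\epsilon^\pi z^{-2p}\,\frac{\w_z(x+z/2)-\w_z(x-z/2)}{z}\,\rd z=\partial_x\int_\epsilon^\pi z^{-2p}M_z\w_z(x)\,\rd z .
$$
The last integral tends to $\Phi(\tang)$ in $H^1$ as $\epsilon\downarrow0$, so $f_\gamma=\partial_x\Phi(\tang)$.
\end{proof}

\noindent We use $\F_{\tang}:=\Phi(\tang)-\fint\Phi(\tang)$ to define the force, and with it $G$, on all of $\U_R$. The identities \eqref{eq:identities} remain true there.

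\begin{lemma}\label{lem:G}
On $\U_R$, with the $H^1$ distance, the maps $\tang\mapsto\lambda_{\tang}\in\R^3$ and $\tang\mapsto G(\tang)\in L^1$ are bounded and Lipschitz. There is a $\rho=\rho(R)>0$ such that each field at $H^1$ distance less than $2\rho$ from $\U_R$ belongs to $\U_{2R}$.
\end{lemma}
\begin{proof} See the appendix. \end{proof}

We shall cut $G$ off away from a sublevel set of the energy, so we only need an existence result for globally Lipschitz nonlinearities.

\begin{proposition}\label{prop:exist}
Let $\tilde G:H^1\to L^1$ be bounded and Lipschitz. For each $\tang_0\in H^1$ the equation
\begin{equation}\label{eq:duhamel}
\tang(t)=S(t)\tang_0+\int_0^tS(a)\,\tilde G\big(\tang(t-a)\big)\,\rd a
\end{equation}
has a solution in $C([0,\infty);H^1)$, which is unique on every interval $[0,T]$. There is a $\beta>0$ such that any two solutions obey $\|\tang(t)-\sang(t)\|_{H^1}\le2\re^{\beta t}\|\tang_0-\sang_0\|_{H^1}$.
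\end{proposition}
\begin{proof}
By \eqref{eq:heat} and $L^1\subset H^{-2/3}$ we have $\|S(a)u\|_{H^1}\le C(1+a^{-5/6})\|u\|_{L^1}$. Consider the Banach space of continuous paths in $H^1$, on $[0,\infty)$ or on $[0,T]$, with finite norm $\sup_t\re^{-\beta t}\|\tang(t)\|_{H^1}$. The right side of \eqref{eq:duhamel} maps this space into itself, with Lipschitz constant at most
$$
C\,\mathrm{Lip}(\tilde G)\int_0^\infty(1+a^{-5/6})\,\re^{-\beta a}\,\rd a .
$$
This is at most $1/2$ for large $\beta$, so there is exactly one fixed point. The distance $D$ between the fixed points for two initial data satisfies $D\le\|\tang_0-\sang_0\|_{H^1}+D/2$.
\end{proof}

\noindent Taking Fourier coefficients shows that, for paths continuous in $H^1$, \eqref{eq:duhamel} is equivalent to $\tang_t=\tang_{xx}+\tilde G(\tang)$ in the sense of distributions with $\tang(0)=\tang_0$. Such a solution is of class $C^1$ with values in $H^{-1}$.

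\subsection{Constraints and Regularity}

Higher regularity is stated in \cite{vBB} under a further hypothesis on the force. For an integer $n\ge0$ we write it as
\begin{equation}\label{eq:higher}
\|f^{(j)}_\gamma\|_{L^2}\le C\big(\delta_\infty(\gamma),\|\gamma\|_{H^{j+2}}\big)\qquad\text{for }1\le j\le n\text{ and all unit speed embeddings }\gamma\in H^{j+2},
\end{equation}
with $C$ a locally bounded function. The condition is empty for $n=0$; in \cite[Corollary 4.11]{vBB} it is imposed for all $n$.

\begin{proposition}\label{prop:regular}
Let $0<T\le\infty$, and let $\tang\in C([0,T);H^1)$ solve \eqref{eq:flow} in distributions, with values in $\U_R$ and with $\tang(0)\in\M$. Then $\tang(t)\in\M$ for all $t$, and $\tang\in C((0,T);H^3)\cap C^1((0,T);H^1)$. If \eqref{eq:higher} holds, then $\|\tang(t)\|_{H^{n+2}}$ and $\sup_k|k|^{n+3}|\hat{\tang}_k(t)|$ are bounded on $[\epsilon,T)$ for every $\epsilon>0$.
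\end{proposition}
\begin{proof}
By \eqref{eq:identities} the mean of $\tang$ stays zero. As $\tang$ is continuous in $H^1$ and $C^1$ in $H^{-1}$, the product rule holds in $H^{-1}$ and gives
$$
(\partial_t-\partial_{xx})|\tang|^2=2\langle G(\tang),\tang\rangle-2|\tang_x|^2=0 .
$$
Thus $|\tang|\equiv1$, and $\delta_\infty(\gamma_{\tang(t)})\le\sqrt R$ by \eqref{eq:chord}. So $\tang(t)\in\M$, and along the solution
\begin{equation}\label{eq:poly}
G=|\tang_x|^2\tang+\F+\lambda-\langle\F+\lambda,\tang\rangle\tang,\qquad|\lambda|+\|\F\|_{H^{1+\theta}}\le C_R .
\end{equation}

Call a function of time \emph{$s$-bounded} if it is bounded in $H^s$ on $[\epsilon,T)$ for every $\epsilon>0$. We have two rules.
\begin{enumerate}[(i)]
\item If $G$ is $s$-bounded, then $\tang$ is $(s+r)$-bounded for $0\le r<2$.
\item If $s>1/2$, $\tang$ is $(s+1)$-bounded and $\F$ is $s$-bounded, then $G$ is $s$-bounded.
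\end{enumerate}
The second follows from \eqref{eq:poly} because $H^s$ is an algebra. The first follows by applying \eqref{eq:heat} to
\begin{equation}\label{eq:window}
\tang(t)=S(\epsilon)\tang(t-\epsilon)+\int_0^\epsilon S(a)\,G(t-a)\,\rd a\qquad(2\epsilon\le t<T).
\end{equation}
Since $G$ is bounded in $L^1\subset H^{-2/3}$, rule (i) shows that $\tang$ is $\frac54$-bounded. Then $\tang_x$ is bounded in $L^4$ away from $t=0$, so $G$ is $0$-bounded. Alternating the rules, we obtain bounds in the following spaces in turn:
$$
\tang\in H^{7/4},\qquad G\in H^{3/4},\qquad\tang\in H^{5/2},\qquad G\in H^{1+\theta},\qquad\tang\in H^{3+\theta/2}.
$$
Now $\tang$ is continuous in $H^1$, and $G$ is continuous in $L^1$ by lemma \ref{lem:G}. Interpolation with the last two bounds gives $\tang\in C((0,T);H^3)$ and $G\in C((0,T);H^1)$. Hence $\tang_t=\tang_{xx}+G\in C((0,T);H^1)$.

Assume \eqref{eq:higher}, and suppose that $G$ is $j$-bounded for some $1\le j\le n$; we know this for $j=1$. Then $\tang$ is $(j+\frac32)$-bounded by (i), so $\F$ is $(j+1)$-bounded by \eqref{eq:higher}. Rules (ii), (i), (ii) now show that $G$ is $(j+\frac12)$-bounded, that $\tang$ is $(j+2)$-bounded, and that $G$ is $(j+1)$-bounded. By induction $G$ is $(n+1)$-bounded, so $\tang$ is $(n+2)$-bounded. Finally, for $k\neq0$ and $t\ge2\epsilon$, \eqref{eq:window} gives
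$$
|\hat{\tang}_k(t)|\le\re^{-k^2\epsilon}+k^{-2}\sup_{[\epsilon,T)}|\hat G_k|\le C_n(\epsilon)\,|k|^{-n-3}.\qedhere
$$
\end{proof}

\subsection{Energy Descent and Global Existence}

Let $\tang$ be as in proposition \ref{prop:regular}. For $t>0$ we have $\partial_tV_z=-2\langle M_z\tang,M_z\tang_t\rangle$, and \eqref{eq:psi} lets us differentiate \eqref{eq:energy} under the integral. Since $M_z$ is symmetric,
$$
\frac{\rd}{\rd t}E(\tang)=-\int_{\T}\langle\tang_{xx},\tang_t\rangle\,\rd x-\int_0^\pi z^{-2p}\int_{\T}\langle\w_z,M_z\tang_t\rangle\,\rd x\,\rd z=-\int_{\T}\langle\tang_{xx}+\Phi(\tang),\tang_t\rangle\,\rd x .
$$
The field $\tang_{xx}+\Phi(\tang)$ differs from $\tang_t$ by a constant vector and a pointwise multiple of $\tang$. Both are orthogonal to $\tang_t$ in $L^2$, because $\tang$ keeps mean zero and unit speed. So $\rd E/\rd t=-\|\tang_t\|_{L^2}^2$. As $E(\tang(t))$ is continuous at $t=0$, we conclude that
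\begin{equation}\label{eq:descent}
E(\tang(0))-E(\tang(t))=\int_0^t\|\tang_t(s)\|^2_{L^2}\,\rd s\qquad(0\le t<T).
\end{equation}
We can now prove the theorem of von Brecht and Blair.

\begin{theorem}\label{thm:global}
Let $K$ satisfy {\rm(K1)--(K3)}, and let $\tang_0\in\M$.
\begin{enumerate}[\rm(a)]
\item There is exactly one solution of \eqref{eq:flow} with mean zero, unit speed and $\tang(0)=\tang_0$ in the class
$$
C([0,\infty);H^1)\cap C((0,\infty);H^3)\cap C^1((0,\infty);H^1).
$$
\item There is a $\beta>0$ with the following property. If $\sang_0$ has mean zero and unit speed and is close enough to $\tang_0$ in $H^1$, then $\sang_0\in\M$ and its solution obeys $\|\tang(t)-\sang(t)\|_{H^1}\le2\re^{\beta t}\|\tang_0-\sang_0\|_{H^1}$ for all $t\ge0$.
\item The identity \eqref{eq:descent} holds for all $t\ge0$.
\item Both $\|\tang(t)\|_{H^1}$ and $\delta_\infty(\gamma_{\tang(t)})$ are bounded on $[0,\infty)$.
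\item Every $\gamma_{\tang(t)}$ is ambient isotopic to $\gamma_{\tang_0}$.
\item If \eqref{eq:higher} holds, then $\|\tang(t)\|_{H^{n+2}}$ and $\sup_k|k|^{n+3}|\hat{\tang}_k(t)|$ are bounded on $[\epsilon,\infty)$ for every $\epsilon>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Sigma:=\{\sang\in\M:E(\sang)\le E(\tang_0)+1\}$. Choose $R$ with $\Sigma\subset\U_R$ by lemma \ref{lem:sublevel}, and take $\rho$ from lemma \ref{lem:G}. With distances measured in $H^1$, set
$$
\chi(\sang):=\min\big\{1,\ \big(2-\dist(\sang,\Sigma)/\rho\big)_+\big\},\qquad\tilde G:=\chi G,
$$
where $\tilde G=0$ wherever $\chi=0$. The cutoff $\chi$ is Lipschitz and vanishes outside $\U_{2R}$, and on $\U_{2R}$ the map $G$ is bounded and Lipschitz. So $\tilde G:H^1\to L^1$ is bounded and Lipschitz. It equals $G$ within distance $\rho$ of $\Sigma$.

Given $\sang_0\in\Sigma$, let $\sang$ be the global solution from proposition \ref{prop:exist}. Let $T\in(0,\infty]$ be the first time at which $\dist(\sang(t),\Sigma)=\rho$. On $[0,T)$ the path $\sang$ solves \eqref{eq:flow} and lies in $\U_{2R}$. Proposition \ref{prop:regular} and \eqref{eq:descent} then give $\sang(t)\in\Sigma$ on $[0,T)$, so $T=\infty$ by continuity.

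For $\sang_0=\tang_0$ this proves existence, (c) and (f). It also proves (d), because $\Sigma\subset\U_R$. Any other solution starting at $\tang_0$ solves the truncated equation until its distance from $\Sigma$ reaches $\rho$. Up to that time it coincides with $\tang$, which stays in $\Sigma$. So that time never comes, and uniqueness follows.

A mean zero, unit speed field near $\tang_0$ lies in $\U_{2R}$, hence in $\M$ by \eqref{eq:chord}, and hence in $\Sigma$ because $E$ is continuous on $\U_{2R}$. Part (b) is therefore the estimate of proposition \ref{prop:exist}. Finally, $\tang(t)$ is continuous in $L^\infty$, so the knot type is locally constant in time by lemma \ref{lem:isotopy}. This proves (e).
\end{proof}

\noindent The theorem applies to the distortion kernels $K=(v/u)^q$ with $q\ge1$, for which $p=m=0$. For the O'Hara kernels $K=(u^{-j}-v^{-j})^q$ we have $p=jq$ and $m=q-2$, so it applies when $jq\ge1$ and $q>2jq+1$. On the line $jq=1$ this means $q>3$, whereas the degeneracy hypothesis of \cite{vBB} requires $q\ge5$. The M\"obius kernel satisfies neither degeneracy hypothesis.

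\section{Conclusion}

The two nonlocal operations in the flow of von Brecht and Blair are easier to handle together than one at a time. Taking the primitive turns the singular integral into the average \eqref{eq:introforce}, and the single inequality $m>2p-1$ then gives convergence, Lipschitz continuity and a gain of regularity. What remains is a semilinear heat equation with an invariant sublevel set. We have not decided whether the flow can form a singularity when the energy is unbounded below.

\section{Appendix}

\begin{proof}[Proof of lemma \ref{lem:isotopy}]
The map $\gamma_{\tang}(x)\mapsto\gamma_{\sang}(x)-\gamma_{\tang}(x)$ is Lipschitz on the curve $\gamma_{\tang}(\T)$, with constant $L=\delta_\infty(\gamma_{\tang})\|\tang-\sang\|_{L^\infty}$. Extend each component to $\R^3$ with the same constant, by McShane's formula. The resulting map $u:\R^3\to\R^3$ has Lipschitz constant at most $\sqrt3L<1$. By the contraction principle the maps $\mathrm{id}+\xi u$, $0\le\xi\le1$, are homeomorphisms of $\R^3$. They form an ambient isotopy that carries $\gamma_{\tang}$ to $\gamma_{\sang}$.
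\end{proof}

\begin{proof}[Proof of lemma \ref{lem:lower}]
If $h\ge h(1)$ then $E_K\ge0$. If $p<3/2$, then \eqref{eq:psilower}, \eqref{eq:var} and $V_z\le1$ give, for $0<r<\pi$,
$$
E_K(\tang)\ge-C\|\tang_x\|_{L^2}^2\int_0^rz^{2-2p}\,\rd z-C\int_r^\pi z^{-2p}\,\rd z .
$$
The first integral tends to zero with $r$, so a small $r$ gives (K3).
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:sublevel}]
All constants below depend only on $E_0$ and the kernel. By (K3) we have $\|\tang_x\|^2_{L^2}\le b$ for some $b\ge1$, which bounds $\|\tang\|_{H^1}$. Put $r=1/(2b)$.

For a unit vector $\vv$, the function $u=\langle\vv,\tang\rangle$ has mean zero and so vanishes at some $x_0$. Then $u^2\le b|x-x_0|\le1/2$ for $|x-x_0|\le r$. Hence $\langle\vv,A_{\tang}\vv\rangle=\fint(1-u^2)\ge r/2\pi$.

It remains to keep $V_z$ away from $1$. For $z\le r$ we have $V_z\le bz\le1/2$ by \eqref{eq:var}, so $|\psi(V_z)|\le Cz^m$. This range of $z$ thus contributes a bounded amount to $E_K$. Since $E_K\le E_0$, the second inequality in \eqref{eq:psilower} and \eqref{eq:chord} yield
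$$
\int_r^\pi\!\!\int_{\T}|M_z\tang(x)|^{-2}\,\rd x\,\rd z\le C .
$$
Fix $x_0\in\T$ and $z_0\in[r,\pi]$, and let $d=z_0|M_{z_0}\tang(x_0)|$ be the length of the corresponding chord. Choose the sign so that $z_0\pm1\in[r,\pi]$. As $\gamma_{\tang}$ is $1$-Lipschitz, at $(x,z)=(x_0+\xi,z_0\pm\eta)$ with $\xi,\eta\in[0,1]$ we have $r|M_z\tang(x)|\le z|M_z\tang(x)|\le d+2\xi+\eta$. Therefore
$$
r^2\int_0^1\!\!\int_0^1\frac{\rd\xi\,\rd\eta}{(d+2\xi+\eta)^2}\le C .
$$
The left side diverges as $d\downarrow0$, so $d\ge d_0$ for some constant $d_0>0$. Thus $1-V_z\ge\min\{1/2,\,d_0^2/\pi^2\}$ for all $x$ and $z$.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:G}]
On $\U_R$ each of the following is a bounded Lipschitz function of $\tang$: the density $|\tang_x|^2$ in $L^1$; the functions $\tang$, $|\tang|^{-2}$ and, by lemma \ref{lem:force}, $\F_{\tang}$ in $L^\infty$; and the matrices $A_{\tang}$ and $A_{\tang}^{-1}$. For the inverse we use $A_{\tang}^{-1}-A_{\sang}^{-1}=A_{\tang}^{-1}(A_{\sang}-A_{\tang})A_{\sang}^{-1}$. Both $\lambda_{\tang}$ and $G(\tang)$ are built from these by sums, products and means, and each term contains $|\tang_x|^2$ at most once. This proves the first claim. For the second, let $\rho$ be small. A perturbation of $\tang\in\U_R$ of size $2\rho$ in $H^1$ changes each of $\|\tang\|_{H^1}$, $|\tang|$, $V_z$ and $A_{\tang}$ by at most $C_R\rho$, uniformly in $x$ and $z$. It suffices to take $C_R\rho\le1/(2R)$.
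\end{proof}

\end{document}
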